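\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Stationary Focus Points in Extended Gauge Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Focus point models of gauge mediation retain a fine-tuning that grows with the
square of the stop mass, because the logarithm in the Higgs mass parameter
depends on the supersymmetry breaking scale. We show that the negative one-loop
term of a Higgs--messenger coupling cancels this dependence at a calculable
value of $F/M^2$. The tuning with respect to all mass parameters then equals
the higgsino contribution $4\mu^2/m_Z^2$. This is 30 for $\mu=250$~GeV, even
with the 10~TeV stops suited to a 125~GeV Higgs boson. The earlier model with
the same superpotential gave 1127, and the best previous results are about 140
in the MSSM and 80 in the NMSSM. With additional electroweak messengers, the
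sensitivity to the Higgs--messenger coupling vanishes as well. The sensitivity
to the measured gauge and top couplings is not reduced, and a sum rule shows why.
\end{abstract}

\section{Introduction}

A Higgs mass of 125~GeV can be reached in the minimal supersymmetric standard
model (MSSM) only with large stop corrections. In gauge mediation the stop
mixing is usually small, and the average stop mass $M_S$ must be close to
10~TeV~\cite{YY,Casas}. The same stops feed into the mass parameter $m^2$ of
the light Higgs doublet. At large $\tan\beta$,
\begin{equation}
-\tfrac12 m_Z^2=m^2=\mu^2+\bar m^2-w ,\qquad
w=\frac{B_\mu^2}{m_A^2}\simeq\frac{m_A^2}{\tan^2\beta},
\label{ewsb}
\end{equation}
where $\bar m^2$ is $m_{H_u}^2$ plus the one-loop threshold correction.
We quantify the resulting tuning by~\cite{BG}
\begin{equation}
\Delta=\max_a|\Delta_a| ,\qquad \Delta_a=\frac{\partial\ln m_Z^2}{\partial\ln a}.
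\label{BG}
\end{equation}
The tree-level quartic coupling in Eq.~(\ref{ewsb}) is a conservative choice.
The loop-corrected one would lower our values of $\Delta$ by $m_h^2/m_Z^2=1.9$.

At a focus point~\cite{FMM}, $\bar m^2$ is small although the stops are heavy.
Minimal gauge mediation has no such point~\cite{Agashe}. Ding, Li, Staub and
Zhu~\cite{DLSZ} obtained one by coupling $H_u$ to the messengers with strength
$\lambda_u$ and suppressing the gaugino masses by conformal sequestering. They
found $\Delta=1127$ for $a\in\{\Lambda,\mu\}$, where $\Lambda=F/M$ and $M$ is
the messenger mass. Adding $\lambda_u$, $g_3$ and $y_t$ to the list gave 3117.
They left the removal of the $\lambda_u$ sensitivity as an open problem.

Smaller values have since been obtained with more doublet than triplet
messengers~\cite{BB,BYY,Fukuda,YY}. Converted to the normalization (\ref{BG}),
the product group model of Ref.~\cite{Fukuda} gives $\Delta=140$--$260$, and
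the adjoint model of Ref.~\cite{BYY} gives a similar range. Adding a singlet,
which allows stops below 3~TeV, gives $\Delta=80$--$100$~\cite{YY}. These
figures count mass parameters only. Models that use messenger couplings to
generate $A_t$ reach several hundred when those couplings are
counted~\cite{ES,Basirnia,Casas}. A different strategy, which we do not follow,
cuts off the stop logarithm with vector-like quarks near the stop
mass~\cite{Dermisek,Supersoft}.

The existing focus points share an obstruction. The running of $m_{H_u}^2$
stops at $M_S$, which is proportional to $\Lambda$. Hence $\bar m^2$ depends on
$\Lambda$ even where it vanishes~\cite{RS,GR06,Fukuda}. We remove this
obstruction with a term that Ref.~\cite{DLSZ} arranged to be negligible: the
one-loop contribution to $m_{H_u}^2$ of order $\lambda_u^2F^4/M^6$. It is known
to help electroweak symmetry breaking~\cite{CKSZ}. We observe that it also
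gives $\bar m^2/\Lambda^2$ a maximum as a function of $F/M^2$, and that this
maximum can sit at the focus. We call this a \emph{stationary focus point}.
It leads to two results.
\begin{enumerate}
\item With the superpotential of Ref.~\cite{DLSZ} and no sequestering, the
tuning with respect to $\{\Lambda,M,\mu,B_\mu\}$ is $\Delta=4\mu^2/m_Z^2$.
This does not grow with $M_S$, and it is the smallest value possible when $\mu$
is an independent parameter.
\item With additional electroweak messengers, the same value holds when
$\lambda_u$ is also counted.
\end{enumerate}
We do not improve the figure that includes $g_3$ and $y_t$. Like
Refs.~\cite{FMM,Fukuda,YY,Casas}, we treat these measured couplings as given.

Section~\ref{sec:model} defines the models and derives both results.
Section~\ref{sec:pheno} discusses the spectra and the remaining sensitivities,
and Section~\ref{sec:concl} concludes. Appendix~\ref{app:rge} fixes the
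conventions, and Appendix~\ref{app:der} derives the formulas used in the text.
All numbers follow from these formulas at leading order; no spectrum generator
is used.

\section{Stationary Focus Points in Yukawa Mediation}
\label{sec:model}

\subsection{Description of the Models}

The messengers $\Psi_j,\tilde\Psi_j$ include $n$ pairs
$\mathbf 5+\bar{\mathbf 5}$ of $SU(5)$. Let $L_i$ be the doublet in the $i$-th
$\bar{\mathbf 5}$, and let $\phi_i$ be gauge singlets. The superpotential is
\begin{equation}
W=W_{\rm MSSM}+X\sum_j\Psi_j\tilde\Psi_j+\lambda_uH_u\sum_{i=1}^n\phi_iL_i ,
\qquad \langle X\rangle=M+\theta^2F .
\end{equation}
As in Refs.~\cite{DLSZ,Casas}, all messengers have a common mass, and ratios of
messenger masses are not varied.

We study the two cases in Table~\ref{tab:models}. In Model~I the singlets are
themselves messengers, so this is the superpotential of Ref.~\cite{DLSZ} with
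$n_5=6$. In Model~II the singlets do not couple to $X$ and have supersymmetric
masses at or below the TeV scale. Model~II also has $n_L$ further pairs of
doublet messengers and $n_E$ pairs of singlet messengers of hypercharge $\pm1$.
The messenger indices are
\begin{equation}
N_1=n+\tfrac35n_L+\tfrac65n_E,\qquad N_2=n+n_L,\qquad N_3=n .
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $n$ & $n_L$ & $n_E$ & $(N_1,N_2,N_3)$ & $\phi_i$ & $c$\\ \hline
Model I & 6 & 0 & 0 & $(6,6,6)$ & messengers & $1/3$\\
Model II & 2 & 2 & 2 & $(5.6,4,2)$ & light & $1/6$\\ \hline
\end{tabular}
\caption{Field content, and the one-loop coefficient $c$ of Eq.~(\ref{soft}).}
\label{tab:models}
\end{table}

Write $a_i=g_i^2/16\pi^2$, $Y=y_t^2/16\pi^2$, $\alpha=\lambda_u^2/16\pi^2$,
$x=\Lambda/M$ and $S=m_Q^2+m_U^2$. The soft terms at the scale $M$
are~\cite{CKSZ,ES}
\begin{align}
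M_i&=N_ia_i\Lambda ,\qquad A_t=-n\alpha\Lambda ,\nonumber\\
S&=\Big[\tfrac{16}{3}N_3a_3^2+\tfrac32N_2a_2^2+\tfrac{17}{30}N_1a_1^2
   -3nY\alpha\Big]\Lambda^2 ,\label{soft}\\
m_{H_u}^2&=\Big[\tfrac32N_2a_2^2+\tfrac3{10}N_1a_1^2+n(n+3)\alpha^2
   -n\alpha\big(3a_2+\tfrac35a_1\big)-nc\,\alpha x^2\Big]\Lambda^2 .\nonumber
\end{align}
Each term has relative corrections of order $x^2$, and we will find
$x^2\lesssim0.01$. The last term is kept because it arises at one loop.
Its coefficient is rederived in Appendix~\ref{app:der}.

\subsection{Analytical Derivation of the Stationary Focus Point}
\label{sec:fold}

We take the couplings at the scale $M$ as inputs, together with $\Lambda$, $M$,
$\mu$ and $B_\mu$. Dimensional analysis and Eq.~(\ref{ewsb}) give
\begin{equation}
\Delta_\Lambda+\Delta_M+\Delta_\mu+2\Delta_{B_\mu}=2 ,\qquad
\Delta_\mu=-\frac{4\mu^2}{m_Z^2},\qquad \Delta_{B_\mu}=\frac{4w}{m_Z^2}.
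\label{euler}
\end{equation}
The last two relations neglect corrections proportional to $\mu^2$ or $w$.
No term of the size of the stop contribution is neglected, so $\Delta_M$
controls the whole problem.

Let $t=\ln(M^2/Q^2)$, and define at $Q=M_S$
\begin{equation}
b=-\frac{dm_{H_u}^2}{dt}=3Y\big(S+m_{H_u}^2+A_t^2\big)-3a_2M_2^2-\tfrac35a_1M_1^2 .
\label{b}
\end{equation}
Since $\bar m^2$ is independent of $Q$, derivatives may be taken at fixed $Q$.
The threshold correction then contributes to them only at the next order.

Suppose first that the boundary conditions do not depend on $x$. Then $M$
enters only through $t$, so $\Delta_M=4b/m_Z^2$. Because $\Delta_{B_\mu}\ge0$,
Eq.~(\ref{euler}) implies
\begin{equation}
\max\big(|\Delta_\Lambda|,|\Delta_\mu|\big)\ \ge\ \frac{2b}{m_Z^2}-1
\approx 550\left(\frac{M_S}{10~{\rm TeV}}\right)^2 ,
\label{floor}
\end{equation}
where the estimate keeps only the term $3YS$. This is the obstruction of
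Refs.~\cite{RS,GR06} in the form we need. It applies to the MSSM focus points
of Refs.~\cite{DLSZ,BYY,Fukuda}.\footnote{Ref.~\cite{Zheng} quotes
$\Delta\sim20$ for a related model, with the focus imposed at a fixed scale of
1~TeV. That estimate omits the dependence on the stop threshold. For the stop
masses listed there, Eq.~(\ref{floor}) gives $\Delta\gtrsim100$.}

Now restore the one-loop term. By Eq.~(\ref{sol}), a boundary contribution to
$m_{H_u}^2$ reaches $M_S$ multiplied by $(1+I)/2$, where
$I=\exp(-6\int Y\,dt)$. The one-loop term scales as $M^{-2}$ at fixed
$\Lambda$, so
\begin{equation}
\Delta_M=\frac{4}{m_Z^2}\Big[b-\tfrac12(1+I)\,nc\,\alpha x^2\Lambda^2\Big].
\label{DM}
\end{equation}
Raising $M$ lengthens the negative stop logarithm but weakens the negative
one-loop term. The two effects balance at
\begin{equation}
x_*^2=\frac{2b}{(1+I)\,nc\,\alpha\Lambda^2}.
\label{xstar}
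\end{equation}
Since $b/\Lambda^2$ is of three-loop order and $\alpha$ of one-loop order,
$x_*$ is small.

At $x=x_*$ we have $\Delta_M=0$, and Eq.~(\ref{euler}) gives
$\Delta_\Lambda=2+(4\mu^2-8w)/m_Z^2$. If $F$ replaces $\Lambda$ as an input,
then $\Delta_F=\Delta_\Lambda$ and $\Delta_M|_F=-\Delta_\Lambda$. For
$m_Z^2/4\le w\le\mu^2$, none of these exceeds $|\Delta_\mu|$ in size. Therefore
\begin{equation}
\boxed{\ \Delta=\frac{4\mu^2}{m_Z^2}\ }
\label{main}
\end{equation}
for either choice of inputs. The stop mass has dropped out.

It remains to show that Eqs.~(\ref{ewsb}) and (\ref{xstar}) hold together for
small $\mu$. A hat will denote a mass in units of $\hat\Lambda=\Lambda/16\pi^2$,
and we set $\xi=16\pi^2c\,x^2$. We take $M_S^2=S/2=(10~{\rm TeV})^2$ and $t=13$.
The threshold correction is then $-3YS$, so
\begin{equation}
f\equiv\frac{\bar m^2}{\hat\Lambda^2}=\hat m_{H_u}^2-0.0114\,\hat S .
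\end{equation}
For Model~I, Appendix~\ref{app:der} gives at $Q=M_S$
\begin{align}
\hat m_{H_u}^2&=44.4\lambda_u^4-(7.46+5.30\,\xi)\lambda_u^2-1.356 ,\nonumber\\
\hat S-\hat m_{H_u}^2&=34.6-(0.41-6\xi)\lambda_u^2-54\lambda_u^4 ,\qquad
|\hat A_t|=1.77+4.59\lambda_u^2 ,\label{polyI}\\
\hat b&=0.0114\,(\hat S+\hat m_{H_u}^2+\hat A_t^2)-0.045 .\nonumber
\end{align}
Equation~(\ref{ewsb}) requires $|f|\lesssim0.01$, and Eq.~(\ref{xstar}) reads
$\hat b=5.30\,\xi\lambda_u^2$. The solution is
\begin{equation}
\lambda_u^2=0.318,\quad \xi=0.248,\quad \hat S=29.9,\quad \hat b=0.418 .
\label{solI}
\end{equation}
This gives $x=0.069$ and $t=\ln[2(16\pi^2)^2/(\hat Sx^2)]=12.8$, consistent
with the assumed value of $t$.

The existence of the solution does not depend on the accuracy of these
coefficients. Consider the rectangle
\[
0.2\le\lambda_u^2\le0.5,\qquad 0.035\le x\le0.14 ,
\]
with $M_S$ and the low-energy couplings fixed. On it $11<t<14.5$, and
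$\partial f/\partial t$ is about $-0.2$ to $-0.3$. Equation~(\ref{polyI}) then
gives the following.
\begin{itemize}
\item On the edge $\lambda_u^2=0.2$, $f<-1.4$. On the edge $\lambda_u^2=0.5$, $f>2.4$.
\item Throughout the rectangle, $0.3<\hat b<0.6$.
\item The quantity $5.30\,\xi\lambda_u^2$ is below $0.18$ on the edge $x=0.035$
and above $1.0$ on the edge $x=0.14$.
\end{itemize}
Thus Eq.~(\ref{ewsb}) changes sign between one pair of opposite edges, and
$\Delta_M$ changes sign between the other pair. By the Poincar\'e--Miranda
theorem, two such continuous functions have a common zero.

The argument applies to the exact functions as long as these signs are
unchanged. The largest omitted terms are finite threshold corrections. They act
like a shift of the stop logarithm by a few units and change $f$ by about $0.5$.
Changing $M_S$ by a factor of two has a similar effect. Both are inside the
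margins above. Higher orders therefore move the point (\ref{solI}) but leave
Eq.~(\ref{main}) intact, and $M_S$ remains free to fit the Higgs mass.

\subsection{Removing the Yukawa Fine-Tuning via Electroweak Messengers}
\label{sec:saddle}

In Model~I the focus condition fixes $\lambda_u$, so $\Delta_{\lambda_u}$ is
large. To remove it we use the general form
\begin{equation}
\hat m_{H_u}^2=p\lambda_u^4-(q+r\xi)\lambda_u^2+u ,\qquad p,q,r>0 ,
\end{equation}
where $u$ is the value in ordinary gauge mediation. This parabola in
$\lambda_u^2$ has a minimum. The conditions $\Delta_M=0$ and
$\Delta_{\lambda_u}=0$ are $r\xi\lambda_u^2=\hat b$ and
$2p\lambda_u^2=q+r\xi$. Their solution, and the value of $f$ there, are
\begin{equation}
\lambda_*^2=\frac{q+\sqrt{q^2+8p\hat b}}{4p},\qquad
\xi_*=\frac{\hat b}{r\lambda_*^2},\qquad
f_*=u-p\lambda_*^4-0.0114\,\hat S .
\label{saddle}
\end{equation}
In the variables $(\ln x,\ln\lambda_u)$ the Hessian of $f$ is
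\begin{equation}
\begin{pmatrix}-4\hat b&-4\hat b\\-4\hat b&8p\lambda_*^4\end{pmatrix}.
\label{hess}
\end{equation}
Its determinant is negative. The point is a nondegenerate saddle, so it
persists under small corrections and varies smoothly with $M_S$.

The saddle is a focus point if $f_*\simeq0$, which requires $u>0$. This fails
for complete $SU(5)$ multiplets. It can be arranged with extra doublet
messengers, the device used in Refs.~\cite{BB,Fukuda}. For Model~II,
Appendix~\ref{app:der} gives
\begin{align}
\hat m_{H_u}^2&=8.467\lambda_u^4-(2.261+1.765\,\xi)\lambda_u^2+0.300 ,\nonumber\\
\hat S-\hat m_{H_u}^2&=7.805-(0.138-2\xi)\lambda_u^2-10\lambda_u^4 ,\qquad
|\hat A_t|=0.675+1.531\lambda_u^2 ,\\
\hat b&=0.0114\,(\hat S+\hat m_{H_u}^2+\hat A_t^2)-0.021 .\nonumber
\end{align}
Equation~(\ref{saddle}) then yields
\begin{equation}
\lambda_*^2=0.162,\quad \xi_*=0.271,\quad \hat S=7.69,\quad \hat b=0.077,
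\quad f_*=-0.01 .
\end{equation}

The remainder in $f_*$ is removed by the overall scale. The negative terms in
$f_*$ that involve $y_t^2g_3^4$ add up to about $-0.9$. Through the running of
the measured couplings, they shrink by about $20\%$ per $e$-fold of $M_S$. The
positive electroweak terms add up to about $1.0$ and shrink by only $3\%$.
Hence $df_*/d\ln M_S\approx0.15$, and Eq.~(\ref{ewsb}) is satisfied at a stop
mass within about $10\%$ of 10~TeV. At that point
\begin{equation}
\Delta_{\lambda_u}=\Delta_M=0,\qquad
\Delta=\frac{4\mu^2}{m_Z^2}\quad\mbox{for}\quad
a\in\{\Lambda,M,\lambda_u,\mu,B_\mu\}.
\label{main2}
\end{equation}
No fixed point for $\lambda_u$ is needed.

Higher orders can shift $f_*$ by about $0.2$, so the integers in
Table~\ref{tab:models} are a leading-order choice. The construction needs only
that the integers scan $f_*$ finely. For $n_E=0,1,2,3$ one finds
$f_*=-0.05,\,-0.03,\,-0.01,\,+0.01$. The choices $n_L=1,2,3$ with $n_E\le12$
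cover $-0.35<f_*<0.6$ in steps of at most about $0.04$. Any correction in this
range can be absorbed by the integers and a change of $M_S$ of about $15\%$ or
less. A large $n_E$ would put the hypercharge Landau pole below the unification
scale.

\section{Naturalness and Spectra}
\label{sec:pheno}

Table~\ref{tab:bench} lists the two solutions for $\mu=250$~GeV and
$\tan\beta=30$. We neglect $y_b$, which mainly lowers $m_A$. In both models $w$
lies in the range required for Eq.~(\ref{main}): it is $0.017$~TeV$^2$ in
Model~I and $0.04$~TeV$^2$ in Model~II. Table~\ref{tab:comp} compares the
results with earlier work.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
 & $\lambda_u$ & $\Lambda$ & $M$ & $A_t/M_S$ & $M_1,M_2,M_3$ & $m_A$ & $2b/m_Z^2$ & $\Delta$\\ \hline
I & 0.56 & 410 & 6000 & $-0.84$ & 3.5, 6.2, 14 & 3.9 & 670 & 30\\
II & 0.40 & 810 & 8000 & $-0.47$ & 6.4, 8.2, 9.2 & 6.1 & 480 & 30\\ \hline
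\end{tabular}
\caption{Leading-order solutions for $M_S=10$~TeV, with masses in TeV. The
column $2b/m_Z^2$ is the bound (\ref{floor}) for an ordinary focus point with
the same spectrum.}
\label{tab:bench}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|}
\hline
Model & Parameters counted & $\Delta$\\ \hline
Ref.~\cite{DLSZ}, MSSM & $\Lambda,\mu$ & 1127\\
Ref.~\cite{Fukuda}, MSSM & $F,\mu,B$ & 140--260\\
Ref.~\cite{YY}, NMSSM & $F,M$, singlet mass parameters & 80--100\\
Ref.~\cite{Casas}, MSSM with one-loop $A_t$ & $\Lambda,\mu$, messenger coupling & 250--1500\\ \hline
Model I & $\Lambda$ or $F$, $M,\mu,B_\mu$ & 30\\
Model II & $\Lambda$ or $F$, $M,\mu,B_\mu,\lambda_u$ & 30\\ \hline
\end{tabular}
\caption{Comparison of tunings. Refs.~\cite{Fukuda,YY} differentiate $\ln v$ or
$\ln m_Z$, so their values have been doubled. Ref.~\cite{Casas} takes
$m_h=123$~GeV and normalizes to $m_h^2$. In that normalization our value is 16.}
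\label{tab:comp}
\end{table}

Four comments delimit these results.
\begin{enumerate}
\item \emph{Finite variations.} A vanishing derivative is useful only if the
curvature is moderate. By Eq.~(\ref{hess}), changing $\ln\Lambda$ by $\delta$
adds $4b\,\delta^2$ to $m_Z^2$ at second order. The interval of $\ln\Lambda$ on
which $m_Z^2$ stays below twice its measured value therefore has width
$m_Z/\sqrt b$, which is $5$--$6\%$. For an ordinary focus point the
corresponding width is $2/|\Delta_\Lambda|$, which is $0.2\%$ for
$|\Delta_\Lambda|=1127$. Our width falls as $1/M_S$ instead of $1/M_S^2$. In
Model~II the symmetry stays broken for changes of $\lambda_u$ up to $\pm1.3\%$.
We offer no dynamics that places the parameters in these intervals.

\item \emph{Couplings specified at a higher scale.} The derivative with respect
to $\Lambda$ at fixed $M$ is unaffected by this choice. The derivative
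$\partial m^2/\partial\ln M$ gains a term $R$ from the running of the couplings
above $M$, and Eq.~(\ref{euler}) becomes
\begin{equation}
2\Delta_F+\Delta_M|_F=2-\frac{2R}{m_Z^2}-\Delta_\mu-2\Delta_{B_\mu}.
\end{equation}
A small shift of $x$ makes $\Delta_F=\Delta_M|_F$. For $n=6$ the contributions
of $\lambda_u$ and $g_3$ to $R$ nearly cancel, which is why we chose this value.
Appendix~\ref{app:der} gives the estimate $R=(0.3\pm0.3)$~TeV$^2$. Model~I then
still has $\Delta=30$, rising to about 45 at the upper end of this range.
Model~II has no such cancellation, so Eq.~(\ref{main2}) refers to couplings
specified at $M$, as in Ref.~\cite{Casas}.

\item \emph{Gauge and top couplings.} The sum rule (\ref{sumrule}) implies
\begin{equation}
\Delta_{\lambda_u}+\Delta_{y_t}+\sum_i\Delta_{g_i}
=\frac{4bt}{m_Z^2}\,\big[1+O(1/t)\big].
\end{equation}
So these sensitivities cannot all be small at a focus point with the boundary
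conditions (\ref{soft}), whatever the messenger content, unless $b$ itself is
small. In Model~I, $\Delta_{g_3}\approx3\times10^4$,
$\Delta_{y_t}\approx9\times10^3$ and $\Delta_{\lambda_u}\approx-2\times10^4$.
They scale roughly as $M_S^2$, and would be a few thousand for stops of 4~TeV.
Model~II removes only $\Delta_{\lambda_u}$.

\item \emph{The Higgs mass.} We do not recompute it. For small mixing,
Ref.~\cite{YY} finds $m_h=125$~GeV at $M_S\approx10$~TeV. Other calculations
differ by about 2~GeV~\cite{Casas}. This can be absorbed in $M_S$, which does
not enter Eq.~(\ref{main}).
\end{enumerate}

The higgsinos are the only light charged superpartners. Their splittings are of
order 1~GeV because the gauginos are heavy. We assume, as in
Refs.~\cite{Fukuda,YY}, that the gravitino is heavy enough for the neutral
higgsino to be stable at colliders. Searches for such states reach about
200~GeV~\cite{higgsino}. A stronger limit would raise $\Delta$ according to
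Eq.~(\ref{main}), so higgsino searches test the scenario directly. Model~I has
only complete multiplets, and its one-loop gauge couplings unify at
$g^2\approx2$. Model~II does not unify without further fields.

\section{Conclusion}
\label{sec:concl}

An ordinary focus point makes the Higgs mass parameter small but leaves its
slope with respect to the mediation scale large. The one-loop term of a
Higgs--messenger coupling cancels that slope at $F/M^2\approx0.07$--$0.1$. The
tuning with respect to the mass parameters then falls to the higgsino limit,
$\Delta=30$ for $\mu=250$~GeV, with 10~TeV stops and without conformal
sequestering. This is lower than in earlier focus point models of gauge
mediation by a factor of about three or more. With extra electroweak messengers
the focus becomes a saddle point, and the sensitivity to the Higgs--messenger
coupling disappears too. Reducing the sensitivity to $g_3$ and $y_t$ requires a
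different mechanism.

\appendix
\section{Conventions and Renormalization Group Equations}
\label{app:rge}

We use $t=\ln(M^2/Q^2)$ and $(b_1,b_2,b_3)=(33/5,1,-3)$, and keep only the top
Yukawa coupling. The one-loop equations below $M$ are
\begin{align}
\dot a_i&=-b_ia_i^2,\qquad \dot M_i=-b_ia_iM_i,\qquad \dot Y=Y(G_t-6Y),\qquad
\dot A_t=-\Gamma_A-6YA_t,\nonumber\\
\dot m_{H_u}^2&=\Gamma_H-3Y(m_{H_u}^2+S+A_t^2),\qquad
\dot S=\Gamma_S-3Y(m_{H_u}^2+S+A_t^2),
\end{align}
where
\begin{align}
G_t&=\tfrac{16}3a_3+3a_2+\tfrac{13}{15}a_1, &
\Gamma_A&=\tfrac{16}3a_3M_3+3a_2M_2+\tfrac{13}{15}a_1M_1,\nonumber\\
\Gamma_H&=3a_2M_2^2+\tfrac35a_1M_1^2, &
\Gamma_S&=\tfrac{32}3a_3M_3^2+3a_2M_2^2+\tfrac{17}{15}a_1M_1^2 .
\end{align}
We drop the hypercharge trace term, which changes $f$ by about $0.03$ in Model~I
and by much less in Model~II. Above $M$,
\begin{align}
\frac{d\ln a_i}{d\ln Q^2}&=(b_i+N_i)a_i,\qquad
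\frac{d\ln Y}{d\ln Q^2}=6Y+n\alpha-G_t,\nonumber\\
\frac{d\ln\alpha}{d\ln Q^2}&=(n+3)\alpha+3Y-3a_2-\tfrac35a_1 .
\label{above}
\end{align}
At $Q=10$~TeV we use $(g_1^2,g_2^2,g_3^2,y_t^2)=(0.225,0.40,0.90,0.60)$. These
are rounded values of the running couplings~\cite{AM}.

\section{Derivation of the Focus Point Formulas}
\label{app:der}

\paragraph{The one-loop term.}
Consider a coupling $\lambda_uH_u\Phi_1\Phi_2$ to fields with supersymmetric
masses $m_k$ and holomorphic soft masses squared $m_k\Lambda$. With $s$ the
Euclidean momentum squared, define $D_k=s+m_k^2$ and $P_k=D_k^2-m_k^2\Lambda^2$.
The quartic, trilinear and fermion graphs add up to
\begin{equation}
\delta m_{H_u}^2=\alpha\int_0^\infty s\,ds\left[
\frac{2sD_1D_2-\Lambda^2\{s(m_1^2+m_2^2)+4m_1^2m_2^2\}}{P_1P_2}
-\frac{2s}{D_1D_2}\right].
\end{equation}
Expand in $x$, with $s$ in units of $M^2$. For $m_1=m_2=M$, the coefficients of
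$\alpha M^2x^2$ and $\alpha M^2x^4$ are
\[
\int\frac{s(2s-4)}{(s+1)^4}\,ds=0,\qquad \int\frac{s(2s-8)}{(s+1)^6}\,ds=-\frac13 .
\]
For $m_1=0$ and $m_2=M$ they are
\[
\int\frac{s-1}{(s+1)^3}\,ds=0,\qquad \int\frac{s-1}{(s+1)^5}\,ds=-\frac16 .
\]
These are the known values of $c$~\cite{CKSZ,EIY,ES}. The two-loop terms in
Eq.~(\ref{soft}) are the same in both cases. They depend only on the anomalous
dimensions above and below $M$, and $\lambda_u$ disappears below $M$ in either
model.

\paragraph{Solution of the RGEs.}
Let $E(t)=\exp\int_0^tG_t\,dt'$, which is a product of powers of the gauge
couplings. Then
\begin{equation}
I(t)=\Big[1+6Y(0)\int_0^tE\,dt'\Big]^{-1},\quad Y=Y(0)EI,\quad
A_t=I\Big[A_t(0)-\int_0^t\frac{\Gamma_A}{I}\,dt'\Big].
\end{equation}
The equations for $m_{H_u}^2+S$ and $m_{H_u}^2-S$ decouple. With
$J=I(t)/I(t')$, their solution is
\begin{align}
m_{H_u}^2&=\frac{1+I}2\,m_{H_u}^2(0)-\frac{1-I}2\,S(0)
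+\int_0^t\Big[\frac{1+J}2\Gamma_H-\frac{1-J}2\Gamma_S-3JYA_t^2\Big]dt' ,\nonumber\\
S-m_{H_u}^2&=S(0)-m_{H_u}^2(0)+\int_0^t(\Gamma_S-\Gamma_H)\,dt' .
\label{sol}
\end{align}
The integrands are smooth, so for $t=13$ we integrate their quadratic
interpolation through three nodes:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$t'$ & $g_1^2$ & $g_2^2$ & $g_3^2$ & $y_t^2$ & $E$ & $I$\\ \hline
0 & 0.2563 & 0.4136 & 0.7363 & 0.4879 & 1 & 1\\
6.5 & 0.2396 & 0.4067 & 0.8100 & 0.5404 & 1.2573 & 0.8810\\
13 & 0.2250 & 0.4000 & 0.9000 & 0.6000 & 1.6070 & 0.7653\\ \hline
\end{tabular}
\end{center}
At these nodes $|\hat A_t|$ takes the values
\begin{align}
A_0&=n\lambda_u^2,\nonumber\\
A_1&=0.881A_0+0.1227N_3+0.0195N_2+0.0021N_1,\\
A_2&=0.765A_0+0.2565N_3+0.0356N_2+0.0036N_1 .\nonumber
\end{align}
The boundary values are
\begin{align}
\hat m_0^2&=0.2566N_2+0.0197N_1+n(n+3)\lambda_u^4-n\lambda_u^2(1.395+\xi),\nonumber\\
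\hat S_0&=2.892N_3+0.2566N_2+0.0372N_1-1.464\,n\lambda_u^2 .
\end{align}
Equation~(\ref{sol}) becomes
\begin{align}
\hat m_{H_u}^2&=0.8827\hat m_0^2-0.1173\hat S_0-0.02729N_3^2+0.01449N_2^2+0.00055N_1^2\nonumber\\
&\quad-0.04116\,(0.3734A_0^2+1.878A_1^2+0.6A_2^2),\\
\hat S-\hat m_{H_u}^2&=\hat S_0-\hat m_0^2+0.4762N_3^2+0.0006N_1^2 .\nonumber
\end{align}
Inserting the indices of Table~\ref{tab:models} gives the polynomials of
Section~\ref{sec:model}.

\paragraph{The coupling sum rule.}
Let $\kappa$ run over $\lambda_u^2,y_t^2,g_3^2,g_2^2,g_1^2$ at the scale $M$.
Rescale $\kappa\to\zeta\kappa$ and $t\to t/\zeta$ at fixed $\Lambda$ and $x$.
The RGEs are invariant. The one-loop part
$P=-\frac12(1+I)nc\,\alpha x^2\Lambda^2$ of $m_{H_u}^2$ scales as $\zeta$, and
the rest scales as $\zeta^2$. Differentiating at $\zeta=1$ gives
\begin{equation}
\sum_\kappa\frac{\partial m_{H_u}^2}{\partial\ln\kappa}=2m_{H_u}^2-P-bt ,
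\label{sumrule}
\end{equation}
with $P=-b$ at a stationary focus point.

For Model~I, differentiating Eq.~(\ref{sol}) at the point (\ref{solI}) gives, in
the order above,
\begin{equation}
\frac{\partial\hat m_{H_u}^2}{\partial\ln\kappa}=(6.18,\,-2.75,\,-9.12,\,1.46,\,-0.10).
\end{equation}
These add up to $-4.33$. As a check, the right side of Eq.~(\ref{sumrule}) is
$0.68+0.42-5.43=-4.33$. Equation~(\ref{above}) gives
\[
8\pi^2\,\frac{d\ln\kappa}{d\ln M}=(2.93,\,-0.56,\,2.21,\,2.90,\,3.23).
\]
With $\hat\Lambda^2=6.7$~TeV$^2$,
\begin{equation}
R=\sum_\kappa\frac{d\ln\kappa}{d\ln M}\frac{\partial m_{H_u}^2}{\partial\ln\kappa}
=\frac{18.1+1.5-20.2+4.2-0.3}{8\pi^2}\,\hat\Lambda^2\approx0.3~{\rm TeV}^2 .
\end{equation}
The uncertainty quoted in Section~\ref{sec:pheno} allows for a $15\%$ error in
the largest term.

\begin{thebibliography}{99}
\bibitem{YY} T.~T.~Yanagida and N.~Yokozaki, arXiv:1809.00787.
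\bibitem{Casas} J.~A.~Casas, J.~M.~Moreno, S.~Robles and K.~Rolbiecki, arXiv:1602.06892.
\bibitem{BG} J.~Ellis, K.~Enqvist, D.~V.~Nanopoulos and F.~Zwirner, Mod.\ Phys.\ Lett.\ A1 (1986) 57;
R.~Barbieri and G.~F.~Giudice, Nucl.\ Phys.\ B306 (1988) 63.
\bibitem{FMM} J.~L.~Feng, K.~T.~Matchev and T.~Moroi, hep-ph/9908309 and hep-ph/9909334.
\bibitem{Agashe} K.~Agashe, hep-ph/9910497.
\bibitem{DLSZ} R.~Ding, T.~Li, F.~Staub and B.~Zhu, arXiv:1312.5407.
\bibitem{BB} F.~Br\"ummer and W.~Buchm\"uller, arXiv:1201.4338;
F.~Br\"ummer, M.~Ibe and T.~T.~Yanagida, arXiv:1303.1622.
\bibitem{BYY} G.~Bhattacharyya, T.~T.~Yanagida and N.~Yokozaki, arXiv:1506.05962.
\bibitem{Fukuda} H.~Fukuda, H.~Murayama, T.~T.~Yanagida and N.~Yokozaki, arXiv:1508.00445.
\bibitem{ES} J.~A.~Evans and D.~Shih, arXiv:1303.0228.
\bibitem{Basirnia} A.~Basirnia, D.~Egana-Ugrinovic, S.~Knapen and D.~Shih, arXiv:1501.00997.
\bibitem{Dermisek} R.~Derm\'\i\v sek, arXiv:1606.09031.
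\bibitem{Supersoft} T.~Cohen, N.~Craig, S.~Koren, M.~McCullough and J.~Tooby-Smith, arXiv:2002.12630.
\bibitem{RS} A.~Romanino and A.~Strumia, hep-ph/9912301.
\bibitem{GR06} G.~F.~Giudice and R.~Rattazzi, hep-ph/0606105.
\bibitem{CKSZ} N.~Craig, S.~Knapen, D.~Shih and Y.~Zhao, arXiv:1206.4086.
\bibitem{Zheng} S.~Zheng, arXiv:1312.4105.
\bibitem{higgsino} CMS Collaboration, arXiv:2111.06296; ATLAS Collaboration, arXiv:2401.14046.
\bibitem{AM} S.~Antusch and V.~Maurer, arXiv:1306.6879.
\bibitem{EIY} J.~L.~Evans, M.~Ibe and T.~T.~Yanagida, arXiv:1107.3006.
\end{thebibliography}
\end{document}
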